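\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Derived equivalences and the regular bimodule of a symmetric algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
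\label{sec:intro}

Much of the work on Brou\'e's abelian defect group
conjecture~\cite{bro} has to contend with the fact that the simple
modules of a block are better understood than its projective modules.
Okuyama's method~\cite{oku} of lifting a stable equivalence turns this
to advantage, since it only asks where the simple modules go. It is
therefore useful to be able to recognize, inside the derived category
of an algebra $\Lambda$, the images of the simple modules under a
derived equivalence. In 2002 Rickard~\cite[Theorem 5.1]{ric:symmetric}
showed that, when $\Lambda$ is symmetric, three obvious necessary
conditions on a set of objects $X_0,\dots,X_r$ are also sufficient. The
purpose of this paper is to give a simpler proof of his theorem, which
is Theorem~\ref{th:main} below.

The problem is to produce a tilting complex $T_0\oplus\dots\oplus T_r$
whose summands behave like projective covers of the $X_i$. Rickard
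obtains $T_i$ as the homotopy colimit of an infinite sequence of cones,
involving infinite direct sums, and then shows that the result is
compact after all. His construction was carried over to self-injective
algebras by Al-Nofayee~\cite{aln:selfinj}, to arbitrary
finite-dimensional algebras by Rickard and Rouquier~\cite{RR} and by
Koenig and Yang~\cite{KY}, and recently to a more abstract setting by Hu
and Liu~\cite{HL}. The other known approach is through Koszul duality
for differential graded or $A_\infty$-algebras; see Keller and
Nicol\'as~\cite{KN}, Su and Yang~\cite{SY} and
Fushimi~\cite{fus:st,fus:koszul}.

We shall need neither limits nor Koszul duality. It is elementary that
the $X_i$ are the simple objects of an abelian subcategory of the
derived category, and we just take $T_i$ to be \emph{an object of
greatest length with top $X_i$}. What makes this work is the following
observation: if $\Lambda$ is symmetric, then the bimodule $\Lambda$ is a
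finite iterated extension of the complexes $X_i\otimes_kX_j^{\vee}$,
with no shifts occurring. Tensoring with this filtration shows both that
the lengths in question are bounded, and that an object with no
extensions by the $X_j$ in degree one has none in any higher degree.

The closest earlier work is~\cite{RR}, from which we take the
description of the abelian category. There its projective objects are
obtained from Rickard's construction, whereas here they come first.
Studying a derived category by filtering the diagonal is a familiar
device, going back to Beilinson~\cite{bei} (see also~\cite{rou}), and so
is building a projective cover by repeated extension. As far as we know,
the observation above and its use for this theorem are new. It does
depend on symmetry, and we do not recover the more general results on
silting complexes in the papers cited above.

Sections~\ref{sec:tstructures} and~\ref{sec:bimodules} recall standard
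material, and the proof is in Section~\ref{sec:main}.
Section~\ref{sec:example} contains an example. In
Section~\ref{sec:fields} we show that the same proof gives the version
of the theorem over an arbitrary field stated
in~\cite[Section 8]{ric:symmetric}.

\section{Conventions and notation}
\label{sec:notation}

Until Section~\ref{sec:fields}, the field $k$ is algebraically closed.
Algebras are finite-dimensional over $k$, and $\otimes$ means
$\otimes_k$. We write $\Mod(\Lambda)$ and $\md(\Lambda)$ for the
categories of all left $\Lambda$-modules and of finite-dimensional ones.
Bimodules are modules for $\Lambda^e=\Lambda\otimes\Lambda^{\op}$.

The $k$-linear dual of a module or complex $M$ is $M^{\vee}$. The
algebra $\Lambda$ is \textbf{symmetric} if $\Lambda\cong\Lambda^{\vee}$
as bimodules.

Differentials have degree $+1$, and $\Hom$ without a subscript denotes
maps in the relevant derived category. An object $M$ of
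$D^b(\md(\Lambda))$ is \textbf{perfect} if it is isomorphic to a bounded
complex of finitely generated projective modules. By considering a
minimal projective resolution, one sees that this holds if
$\Hom(M,S[m])=0$ for all simple modules $S$ and all large $m$.

A set of objects \textbf{generates} a triangulated category if every
object can be obtained from the set by taking shifts and cones finitely
many times.

\section{Preliminaries on $t$-structures}
\label{sec:tstructures}

We use only the basic properties of a $t$-structure
\cite[Section 1.3]{BBD}: its heart is abelian, the short exact sequences
in the heart are the distinguished triangles with terms in the heart,
and there are cohomological functors $\cH^n$ with values in the heart.
We keep $H^n$ for the ordinary cohomology of a complex.

A set of objects $X_0,\dots,X_r$ of a triangulated category $\cT$ is
called \textbf{simple-minded} if
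\begin{itemize}
\item[(a)] $\Hom(X_i,X_j[m])=0$ for all $i,j$ and all $m<0$,
\item[(b)] $\Hom(X_i,X_j)=0$ for $i\neq j$, and each $\End(X_i)$ is a
  division ring, and
\item[(c)] the $X_i$ generate $\cT$.
\end{itemize}
In $D^b(\md(\Lambda))$, with $k$ algebraically closed, the division
rings in (b) are all equal to $k$.

The next result is well known; compare~\cite[1.3.14]{BBD}
and~\cite{aln:simple}. We reproduce the argument
of~\cite[Section 3.2.1]{RR}, to make it clear that nothing deeper is
involved.

\begin{prop}
  \label{prop:heart}
  Let $X_0,\dots,X_r$ be simple-minded in $\cT$. Let $\cT^{\leq0}$ and
  $\cT^{\geq0}$ consist of the iterated extensions of objects $X_i[m]$
  with $m\geq0$ and with $m\leq0$ respectively.
  \begin{itemize}
  \item[(i)] These form a bounded $t$-structure. Every object of its
    heart $\cA$ has finite length, and the simple objects of $\cA$ are
    the $X_i$.
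  \item[(ii)] An object $M$ lies in $\cA$ if
    $\Hom(M,X_i[m])=0=\Hom(X_i,M[m])$ for all $i$ and all $m<0$.
  \end{itemize}
\end{prop}

\begin{proof}
  (i) By (c), any object $M$ has a filtration
  $0=M_0\to\dots\to M_l=M$ in which the cone of $M_{s-1}\to M_s$ has the
  form $Y_s=X_{i_s}[m_s]$. Take $l$ minimal. If $m_s<m_{s+1}$, then the
  connecting map $Y_{s+1}\to Y_s[1]$ is zero or invertible, by (a) and
  (b). Were it invertible, both terms could be deleted. So it is zero,
  and the two terms can be interchanged. We may thus arrange that
  $m_1\geq\dots\geq m_l$. Cutting the filtration where $m_s$ becomes
  negative gives the truncation triangle for $M$, and
  $\Hom(\cT^{\leq0},\cT^{\geq1})=0$ by (a). So we have a bounded
  $t$-structure, and $\cH^0(M)$ is an iterated extension of the $Y_s$
  with $m_s=0$. In particular, a non-zero subobject of $X_j$ in $\cA$
  contains some $X_i$, and so is the whole of $X_j$ by (b).

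  (ii) Suppose $M\neq0$, and let $a$ and $b$ be the least and greatest
  $n$ with $\cH^n(M)\neq0$. A simple subobject of $\cH^a(M)$ and a
  simple quotient of $\cH^b(M)$ give non-zero maps $X_i\to M[a]$ and
  $M\to X_j[-b]$. Hence $0\leq a\leq b\leq0$.
\end{proof}

We write $\ell$ for length in a heart of this kind.

\begin{rem}
  A triangulated category with a bounded $t$-structure is idempotent
  complete~\cite{LC}. Applying this to the subcategory generated by the
  $X_i$ shows that it would make no difference to allow direct summands
  in (c).
\end{rem}

In any given range of degrees, a complex can be replaced by a perfect
one.

\begin{lem}
  \label{lem:truncate}
  Let $X_0,\dots,X_r$ be simple-minded in $\cT=D^b(\md(\Lambda))$. Given
  $M\in\cT$ and $n\in\Z$, there is a perfect $Q$ such that, for all $j$
  and all $m\leq n$,
  $$\cH^{-m}(Q)\cong\cH^{-m}(M)\quad\text{and}\quad
  \Hom(Q,X_j[m])\cong\Hom(M,X_j[m]).$$
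\end{lem}

\begin{proof}
  Choose $w$ so that $\cT^{\leq w}$ contains the finitely many simple
  $\Lambda$-modules, and hence all of $\md(\Lambda)$. Let $Q$ be the
  part in degrees greater than $-s$ of a minimal projective resolution
  of $M$. For large $s$ the cone of $Q\to M$ is $N[s]$ for a module $N$,
  and so lies in $\cT^{\leq w-s}\subseteq\cT^{\leq-n-2}$. Now use the
  long exact sequences.
\end{proof}

\section{Preliminaries on bimodules}
\label{sec:bimodules}

For objects $M$ and $N$ of $D^b(\md(\Lambda))$, the complex
$M\otimes N^{\vee}\cong\Hom_k(N,M)$ is an object of
$D^b(\md(\Lambda^e))$, and its dual is $N\otimes M^{\vee}$. We shall need
three standard formulae. The first is the K\"unneth formula
\begin{equation}
  \label{eq:kunneth}
  \Hom\bigl(M\otimes N^{\vee},(M'\otimes N'^{\vee})[m]\bigr)\cong
  \bigoplus_{p+q=m}\Hom(M,M'[p])\otimes\Hom(N',N[q]),
\end{equation}
obtained by tensoring projective resolutions of $M$ and $N^{\vee}$. The
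second is the adjunction
\begin{equation}
  \label{eq:adjunction}
  \Hom\bigl(\Lambda,(M\otimes N^{\vee})[m]\bigr)\cong\Hom(N,M[m]),
\end{equation}
where the maps on the left are in $D^b(\md(\Lambda^e))$.

For the third, let $Q$ be a bounded complex of finitely generated
projective modules, so that $-\otimes_{\Lambda}Q$ is an exact functor
from $D^b(\md(\Lambda^e))$ to $D^b(\md(\Lambda))$. The complex
$N^{\vee}\otimes_{\Lambda}Q$ is dual to $\Hom_{\Lambda}(Q,N)$ and, like
any complex of vector spaces, is homotopy equivalent to its cohomology.
Therefore
\begin{equation}
  \label{eq:tensor}
  (M\otimes N^{\vee})\otimes_{\Lambda}Q\cong
  \bigoplus_{m\in\Z}M[m]\otimes\Hom(Q,N[m])^{\vee}.
\end{equation}

\section{The main theorem}
\label{sec:main}

Recall that a \textbf{tilting complex} for $\Lambda$ is a perfect complex
$T$ such that $\Hom(T,T[m])=0$ for $m\neq0$, and whose direct summands
generate the category of perfect complexes. We shall use the same two
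facts about these as~\cite{ric:symmetric} does. If $T$ is a tilting
complex and $\Gamma=\End(T)^{\op}$, then there is an equivalence
$D(\Mod(\Lambda))\approx D(\Mod(\Gamma))$ taking $T$ to $\Gamma$
(\cite{ric:Morita}; see~\cite{kel:dg} for unbounded complexes). If
moreover $\Lambda$ is symmetric, then so is $\Gamma$
\cite[Corollary 5.3]{ric:functors}.

\begin{thm}[Rickard]
  \label{th:main}
  Suppose that $\Lambda$ is a symmetric algebra and that
  $X_0,\dots,X_r$ is a simple-minded set in $D^b(\md(\Lambda))$. Then,
  for some symmetric algebra $\Gamma$, there is a triangulated
  equivalence
  $$D(\Mod(\Lambda))\approx D(\Mod(\Gamma))$$
  under which $X_0,\dots,X_r$ correspond to the simple $\Gamma$-modules.
\end{thm}

The proof consists of four lemmas. Let $\cA$ be the heart given by
Proposition~\ref{prop:heart}, and put
$$X=X_0\oplus\dots\oplus X_r,\qquad X_{ij}=X_i\otimes X_j^{\vee}.$$
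It is in the first lemma that symmetry is used.

\begin{lem}
  \label{lem:diagonal}
  The $X_{ij}$ form a simple-minded set in $D^b(\md(\Lambda^e))$. Its
  heart $\cB$ contains the bimodule $\Lambda$, and each $X_{jj}$ is a
  quotient of $\Lambda$ in $\cB$.
\end{lem}

\begin{proof}
  Conditions (a) and (b) follow from~\eqref{eq:kunneth}. Since
  $M\otimes N^{\vee}$ is exact in each variable, the subcategory
  generated by the $X_{ij}$ contains $M\otimes N^{\vee}$ for all $M$ and
  $N$. In particular it contains the simple bimodules, which gives (c).

  By~\eqref{eq:adjunction},
  $$\Hom(\Lambda,X_{ij}[m])\cong\Hom(X_j,X_i[m])=0\quad\text{for }m<0.$$
  Taking duals, and using $\Lambda^{\vee}\cong\Lambda$, we also get
  $\Hom(X_{ji},\Lambda[m])=0$ for $m<0$. So $\Lambda\in\cB$ by
  Proposition~\ref{prop:heart}(ii). Finally, $X_{jj}$ is simple in $\cB$
  and $\Hom(\Lambda,X_{jj})\cong\End(X_j)\neq0$.
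\end{proof}

Let $c$ be the length of $\Lambda$ in $\cB$.

\begin{lem}
  \label{lem:estimates}
  Let $M$ be an object of $D^b(\md(\Lambda))$ and let $n\in\Z$.
  \begin{itemize}
  \item[(i)] $\ell(\cH^{-n}(M))\leq c\cdot\dim\Hom(M,X[n])$.
  \item[(ii)] If $\cH^{-n}(M)=0$ and $\Hom(M,X[n-1])=0$, then
    $\Hom(M,X[n])=0$.
  \end{itemize}
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:truncate} we may replace $M$ by a bounded complex
  $Q$ of finitely generated projectives. Then~\eqref{eq:tensor} gives
  \begin{equation}
    \label{eq:layer}
    \cH^{-m}(X_{ij}\otimes_{\Lambda}Q)\cong
    X_i\otimes\Hom(Q,X_j[m])^{\vee}
  \end{equation}
  for every $m$. The functor $\cH^{-m}(-\otimes_{\Lambda}Q)$ is
  cohomological, so induction on the length of $B\in\cB$ shows that
  \begin{equation}
    \label{eq:bound}
    \ell\bigl(\cH^{-m}(B\otimes_{\Lambda}Q)\bigr)\leq
    \ell(B)\cdot\dim\Hom(Q,X[m]).
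  \end{equation}
  The case $B=\Lambda$ is (i).

  For (ii), take a short exact sequence
  $0\to B\to\Lambda\to X_{jj}\to0$ in $\cB$. Tensoring with $Q$ gives an
  exact sequence
  $$\cH^{-n}(Q)\lra X_j\otimes\Hom(Q,X_j[n])^{\vee}\lra
  \cH^{-(n-1)}(B\otimes_{\Lambda}Q).$$
  The first term vanishes by hypothesis, and the last
  by~\eqref{eq:bound}. Hence $\Hom(Q,X_j[n])=0$ for every $j$.
\end{proof}

Let us say that an object $P$ of $\cA$ \textbf{has top $X_i$} if there is
a map $P\to X_i$ inducing an isomorphism $\Hom(X_i,X)\to\Hom(P,X)$. The
object $X_i$ itself is an example, and Lemma~\ref{lem:estimates}(i), with
$n=0$, shows that such objects have bounded length. We define $T_i$ to be
one of greatest length.

\begin{lem}
  \label{lem:TtoX}
  $\Hom(T_i,X[m])=0$ for all $m\neq0$.
\end{lem}

\begin{proof}
  For $m<0$ this holds because $T_i\in\cA$.

  Suppose that $\xi:T_i\to X_j[1]$ is non-zero, and let
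  $0\to X_j\to P\to T_i\to0$ be the corresponding extension in $\cA$.
  For each $l$ there is an exact sequence
  $$0\lra\Hom(T_i,X_l)\lra\Hom(P,X_l)\lra\Hom(X_j,X_l)\lra
  \Hom(T_i,X_l[1]).$$
  The last map is composition with $\xi$, and it is injective because a
  non-zero map $X_j\to X_l$ is invertible. So $P$ has top $X_i$ and is
  longer than $T_i$, a contradiction. This deals with $m=1$.

  Since $\cH^{-m}(T_i)=0$ for $m\neq0$, the cases $m\geq2$ now follow by
  induction from Lemma~\ref{lem:estimates}(ii).
\end{proof}

\begin{lem}
  \label{lem:tilting}
  $T=T_0\oplus\dots\oplus T_r$ is a tilting complex.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:TtoX}, $\Hom(T,M[m])=0$ for all $M\in\cA$ and
  $m\neq0$, and in particular for $M=T$. By the same lemma and (c), for
  any $M\in D^b(\md(\Lambda))$ we have $\Hom(T,M[m])=0$ for all but
  finitely many $m$. Taking $M$ to be a simple module, we see that $T$
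  is perfect.

  We show that every perfect $Q$ lies in the subcategory generated by
  the $T_i$ by the usual induction on the finite number
  $$e(Q)=\sum_{m\in\Z}\dim\Hom(Q,X[m]).$$
  If $Q\neq0$, shift it so that its highest non-zero cohomology object
  is $\cH^0(Q)$, and choose $f:Q\to X_i$ with $\cH^0(f)$ an epimorphism.
  The cone of $f$ is an iterated extension of objects $X_j[m]$ with
  $m>0$, and so receives no non-zero map from $T_i$. Hence the map
  $T_i\to X_i$ factors through $f$, by a map $g:T_i\to Q$. The induced
  map
  $$\Hom(Q,X[m])\lra\Hom(T_i,X[m])$$
  is surjective for $m=0$ because $T_i$ has top $X_i$, and for $m\neq0$
  because its target is zero. So the cone $Q'$ of $g$ is perfect with
  $e(Q')=e(Q)-e(T_i)<e(Q)$. By induction $Q'$, and therefore $Q$, lies
  in the subcategory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  By Lemma~\ref{lem:tilting}, the algebra $\Gamma=\End(T)^{\op}$ is
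  symmetric and there is an equivalence
  $F:D(\Mod(\Lambda))\to D(\Mod(\Gamma))$ with $F(T)\cong\Gamma$. As
  $H^m(F(X_j))\cong\Hom(T,X_j[m])$, Lemma~\ref{lem:TtoX} shows that
  $F(X_j)$ is the module $\Hom(T,X_j)$. The same lemma shows that $T$ is
  projective in $\cA$, and every simple object of $\cA$ is a quotient of
  $T$. So $\Hom(T,-):\cA\to\md(\Gamma)$ is an equivalence, and it takes
  $X_0,\dots,X_r$ to the simple modules.
\end{proof}

\section{An example}
\label{sec:example}

The proof of Lemma~\ref{lem:TtoX} gives a way to calculate $T_i$. Start
with $P=X_i$ and, as long as there is a non-zero map $P\to X_j[1]$,
replace $P$ by the corresponding extension. However the choices are
made, the process stops after fewer than $c$ steps.

Take $\Lambda=kA_4$ in characteristic two, with simple modules $k$, $1$
and $2$. For $i=1,2$, let $P(i)$ be the projective cover of $i$, and let
$U_i$ be the uniserial module of length two with top $k$ and socle $i$.
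The objects
$$X_0=k,\qquad X_1=U_1[1],\qquad X_2=U_2[1]$$
form the simple-minded set used in~\cite[Section 7.1]{ric:symmetric} to
reach the principal block of $kA_5$. Writing $W$ for the uniserial module
of length two with top $1$ and socle $2$, we have non-split exact
sequences
\begin{gather*}
  0\to1\to U_1\to k\to0,\qquad 0\to U_2\to\rad P(2)\to1\to0,\\
  0\to W\to\rad P(2)\to k\to0,\qquad 0\to U_1\to P(1)\to W\to0.
\end{gather*}
In turn, these exhibit each of the objects
$$1[1],\qquad(\rad P(2))[1],\qquad W[1],\qquad P(1)[1]$$
as a non-split extension in $\cA$ of its predecessor, beginning with
$X_1$, by $X_0$, $X_2$, $X_0$ and $X_1$ respectively. Since
$\Hom(P(1),X)=0$, the process stops here, and $T_1=P(1)[1]$.

\section{General coefficient fields}
\label{sec:fields}

Now let $k$ be any field, so that the $\End(X_i)$ are finite-dimensional
division algebras over $k$. Theorem~\ref{th:main} remains true as stated.
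Only Lemmas~\ref{lem:diagonal} and~\ref{lem:estimates} need attention,
because the $X_{ij}$ need no longer be simple-minded. The remedy is to
take tensor products over the semisimple algebra
$$\Delta=\End(X)^{\op}=\Delta_0\times\dots\times\Delta_r,\qquad
\Delta_j=\End(X_j)^{\op}.$$

We use the following lifting theorem of
Keller~\cite[Theorem 2.1]{kel:bimodule}. If $P$ is a bounded above
complex of projective $\Lambda$-modules with $\Hom(P,P[m])=0$ for $m<0$,
then any action up to homotopy of a $k$-algebra on $P$ is induced by a
strict action on a quasi-isomorphic complex. By (a), we may therefore
take $X$ to be a complex of $\Lambda$-$\Delta$-bimodules, and indeed a
bounded complex of finite-dimensional ones. For $V\in\md(\Delta^e)$, put
$$\Psi(V)=X\otimes_{\Delta}V\otimes_{\Delta}X^{\vee}.$$
Tensor products over $\Delta$ are exact. Also $\Delta$ is symmetric, as
one sees by composing the reduced trace of $\Delta_j$ with a non-zero
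linear form on its centre. So there is a natural isomorphism
$(M\otimes_{\Delta}N)^{\vee}\cong N^{\vee}\otimes_{\Delta}M^{\vee}$, and
hence $\Psi(V)^{\vee}\cong\Psi(V^{\vee})$.

\begin{lem}
  \label{lem:general}
  As $V$ runs over the simple $\Delta$-bimodules, the $\Psi(V)$ form a
  simple-minded set in $D^b(\md(\Lambda^e))$. Its heart $\cB$ contains
  $\Lambda$, and each $\Psi(\Delta_j)$ is a quotient of $\Lambda$ in
  $\cB$.
\end{lem}

\begin{proof}
  On derived categories, $\Psi$ has the right adjoint
  $\Phi=\RHom_{\Lambda^e}(X\otimes X^{\vee},-)$. If $\Phi(B)$ has no
  cohomology in negative degrees, it follows that
  \begin{equation}
    \label{eq:Phi}
    \begin{aligned}
      \Hom(\Psi(V),B[m])&=0\quad\text{for }m<0,\\
      \Hom(\Psi(V),B)&\cong\Hom_{\Delta^e}(V,H^0(\Phi(B))).
    \end{aligned}
  \end{equation}
  The graded $\Delta$-bimodule $E=\bigoplus_m\Hom(X,X[m])$ is zero in
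  negative degrees and is $\Delta$ in degree zero. For
  $W\in\md(\Delta^e)$, the K\"unneth formula gives
  $H^*(\Phi\Psi(W))\cong E\otimes_{\Delta}W\otimes_{\Delta}E$, with the
  unit of the adjunction identifying $W$ with the degree zero part.
  So~\eqref{eq:Phi} gives conditions (a) and (b).

  For (c), we claim that for any algebra $A$ the complexes
  $X\otimes_{\Delta}U$, with $U$ a finite-dimensional
  $\Delta$-$A$-bimodule, generate the bounded derived category of
  finite-dimensional $\Lambda$-$A$-bimodules. Let $B$ be a non-zero
  object of this category. We use induction on $\sum_n\ell(\cH^n(B))$,
  calculated after forgetting the action of $A$. Shift $B$ so that its
  lowest non-zero cohomology object is $\cH^0(B)$. The lowest non-zero
  cohomology of $\RHom_{\Lambda}(X,B)$ is then the $\Delta$-$A$-bimodule
  $U=\Hom(X,\cH^0(B))$, in degree zero. The map
  $U\to\RHom_{\Lambda}(X,B)$ is adjoint to a map
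  $g:X\otimes_{\Delta}U\to B$. As a complex of $\Lambda$-modules,
  $X\otimes_{\Delta}U$ is a non-zero direct sum of copies of the $X_i$,
  and $\Hom(X,g)$ is bijective. So the kernel of $\cH^0(g)$ has no simple
  subobject and is zero. The induction hypothesis therefore applies to
  the cone of $g$, which proves the claim.

  With left and right interchanged, the claim shows that the complexes
  $V\otimes_{\Delta}X^{\vee}$ generate the bounded derived category of
  finite-dimensional $\Delta$-$\Lambda$-bimodules. Applying
  $X\otimes_{\Delta}-$, and then the claim with $A=\Lambda$, we find that
  the $\Psi(V)$ generate $D^b(\md(\Lambda^e))$. Since $\Psi$ is exact,
  the simple $V$ suffice.

  Finally,
  $\Phi(\Lambda^{\vee})\cong(X^{\vee}\otimes^{\mathbf L}_{\Lambda}X)^{\vee}
  \cong\RHom_{\Lambda}(X,X)$ has cohomology $E$. By~\eqref{eq:Phi}, we
  have $\Hom(\Psi(V),\Lambda^{\vee}[m])=0$ for $m<0$ and
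  $\Hom(\Psi(\Delta_j),\Lambda^{\vee})\neq0$. Taking duals gives
  $\Hom(\Lambda,\Psi(V^{\vee})[m])=0$ for $m<0$ and
  $\Hom(\Lambda,\Psi(\Delta_j))\neq0$. As $\Lambda\cong\Lambda^{\vee}$,
  Proposition~\ref{prop:heart} completes the proof.
\end{proof}

A complex of $\Delta$-modules is homotopy equivalent to its cohomology,
so in the proof of Lemma~\ref{lem:estimates} the
formula~\eqref{eq:layer} becomes
$$\cH^{-m}(\Psi(V)\otimes_{\Lambda}Q)\cong
X\otimes_{\Delta}V\otimes_{\Delta}\Hom(Q,X[m])^{\vee}.$$
This object has length at most $\dim V\cdot\dim\Hom(Q,X[m])$.
Thus~\eqref{eq:bound} holds with $\ell(B)$ replaced by the sum of
$\dim V$ over the composition factors $\Psi(V)$ of $B$, and we redefine
$c$ in the same way. For $V=\Delta_j$ the object is
$X_j\otimes_{\Delta_j}\Hom(Q,X_j[m])^{\vee}$, which vanishes only if
$\Hom(Q,X_j[m])$ does. So Lemma~\ref{lem:estimates} follows as before,
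with $\Psi(\Delta_j)$ in place of $X_{jj}$, and the rest of
Section~\ref{sec:main} applies word for word.

\begin{thebibliography}{99}

\bibitem{aln:selfinj}
Salah Al-Nofayee.
\newblock Equivalences of derived categories for selfinjective algebras.
\newblock {\em J. Algebra}, 313:897--904, 2007.

\bibitem{aln:simple}
Salah Al-Nofayee.
\newblock Simple objects in the heart of a $t$-structure.
\newblock {\em J. Pure Appl. Algebra}, 213:54--59, 2009.

\bibitem{bei}
Alexander Beilinson.
\newblock Coherent sheaves on $\mathbf{P}^n$ and problems of linear algebra.
\newblock {\em Funct. Anal. Appl.}, 12:214--216, 1978.

\bibitem{BBD}
Alexander Beilinson, Joseph Bernstein and Pierre Deligne.
\newblock Faisceaux pervers.
\newblock {\em Ast\'erisque}, 100:5--171, 1982.

\bibitem{bro}
Michel Brou\'e.
\newblock Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees.
\newblock {\em Ast\'erisque}, 181--182:61--92, 1990.

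\bibitem{fus:st}
Riku Fushimi.
\newblock The correspondence between silting objects and $t$-structures for
  non-positive dg algebras.
\newblock arXiv:2312.17597.

\bibitem{fus:koszul}
Riku Fushimi.
\newblock Contravariant Koszul duality between non-positive and positive dg
  algebras.
\newblock arXiv:2409.08842.

\bibitem{HL}
Wei Hu and Ziheng Liu.
\newblock Metrics on triangulated categories and restrictions of
  (co)-$t$-structures.
\newblock arXiv:2604.26199.

\bibitem{kel:dg}
Bernhard Keller.
\newblock Deriving DG categories.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 27:63--102, 1994.

\bibitem{kel:bimodule}
Bernhard Keller.
\newblock Bimodule complexes via strong homotopy actions.
\newblock {\em Algebr. Represent. Theory}, 3:357--376, 2000.

\bibitem{KN}
Bernhard Keller and Pedro Nicol\'as.
\newblock Weight structures and simple dg modules for positive dg algebras.
\newblock {\em Int. Math. Res. Not.}, (5):1028--1078, 2013.

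\bibitem{KY}
Steffen Koenig and Dong Yang.
\newblock Silting objects, simple-minded collections, $t$-structures and
  co-$t$-structures for finite-dimensional algebras.
\newblock {\em Doc. Math.}, 19:403--438, 2014.

\bibitem{LC}
Jue Le and Xiao-Wu Chen.
\newblock Karoubianness of a triangulated category.
\newblock {\em J. Algebra}, 310:452--457, 2007.

\bibitem{oku}
Tetsuro Okuyama.
\newblock Some examples of derived equivalent blocks of finite groups.
\newblock Preprint, Hokkaido, 1998.

\bibitem{ric:Morita}
Jeremy Rickard.
\newblock Morita theory for derived categories.
\newblock {\em J. London Math. Soc. (2)}, 39:436--456, 1989.

\bibitem{ric:functors}
Jeremy Rickard.
\newblock Derived equivalences as derived functors.
\newblock {\em J. London Math. Soc. (2)}, 43:37--48, 1991.

\bibitem{ric:symmetric}
Jeremy Rickard.
\newblock Equivalences of derived categories for symmetric algebras.
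\newblock {\em J. Algebra}, 257:460--481, 2002.

\bibitem{RR}
Jeremy Rickard and Rapha\"el Rouquier.
\newblock Stable categories and reconstruction.
\newblock {\em J. Algebra}, 475:287--307, 2017. arXiv:1008.1976.

\bibitem{rou}
Rapha\"el Rouquier.
\newblock Dimensions of triangulated categories.
\newblock {\em J. K-Theory}, 1:193--256, 2008.

\bibitem{SY}
Hao Su and Dong Yang.
\newblock From simple-minded collections to silting objects via Koszul duality.
\newblock {\em Algebr. Represent. Theory}, 22:219--238, 2019.

\end{thebibliography}

\end{document}
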